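# The optimal growth of the Lipschitz constant in the one-dimensional Hohenberg–Kohn theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho Corso and Laestadius proved that the density-to-potential map of $N$ spinless fermions on an interval is locally Lipschitz, and asked for an estimate of the constant. We show that the constant is at most $C\|\sqrt\rho\|_{H^1}^2$ for piecewise $C^2$ interactions of up to mean-field strength. Here $C$ depends only on bounds for $\rho/N$, $N/\rho$ and the interaction divided by $N$. The estimate is global and remains true in semiclassical Sobolev norms. It is attained, up to a constant factor, both by slowly varying densities (order $N$) and by insulating ones (order $N^3$). For arbitrary distributional interactions we give a fully explicit polynomial bound. We also construct a distributional interaction for which the bound of order $N$ fails.

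## 1. Introduction

### 1.1. Motivation

The Hohenberg–Kohn (HK) theorem [HK64] says that a ground-state density determines the external potential up to a constant. Densities are only known approximately in practice, so one also needs to know how much this reconstruction amplifies errors.

The answer depends on the topologies. Garrigue [Gar21] showed that the inverse problem is ill-posed for $L^p$ potentials and $W^{1,1}$ densities. In one dimension, following Sutter et al. [SPR+24], Carvalho Corso [Cor25a, Cor25b] established a bijection between $H^{-1}$ potentials modulo constants and strictly positive $H^1$ densities. Carvalho Corso and Laestadius [CL25, Theorem 2.1] then proved the quantitative HK theorem
$$\|v(\rho;w)-v(\tilde\rho;w)\|_{\mathcal V/\{1\}}\le C(\rho,w)\,\|\rho-\tilde\rho\|_{H^1}\qquad\text{for $\tilde\rho$ close to $\rho$.}\tag{1.1}$$
Their constant comes from the Fredholm alternative, and its size is left open in [CL25, Section 7]. This suggests two questions.

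1. Can the constant be bounded explicitly in terms of the density and the interaction?
2. How fast does it grow with the number of particles?

The second question decides whether (1.1) carries information about large systems.

### 1.2. Main contributions

1. For regular interactions, we prove a global version of (1.1) whose dependence on $N$ is optimal.
2. For every interaction and every pair of densities admitted in [CL25], we prove (1.1) with an explicit constant.
3. We show that the first result does not extend to all of these interactions.
4. For regular interactions, we also show that the potential is the sum of an explicit distribution and an $H^1$ function of size $O(N^2)$.

### 1.3. Outline of the paper

Section 2 states the results, describes the proofs, and discusses earlier work. Section 3 collects the known facts that we use. The three theorems are proved in Sections 4, 5 and 6. Section 7 lists what remains open.

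### Notation

We use the setting of [CL25]. Let $I=(0,1)$, $\mathcal H_N=\wedge^NL^2(I)$ and $\mathcal H_N^1=\mathcal H_N\cap H^1(I^N)$. External potentials lie in the real dual $\mathcal V$ of $H^1(I)$. Interactions lie in $\mathcal W=\bigcup_{p>2}\mathcal W_p$, where $\mathcal W_p$ is the real dual of $W^{1,p/(p-1)}(I^2)$. The operator
$$H_N(v,w)=-\Delta+\hat v+\hat w,\qquad \hat v=\sum_jv(x_j),\qquad \hat w=\sum_{i\ne j}w(x_i,x_j),$$
has form domain $\mathcal H_N^1$, which corresponds to Neumann boundary conditions. We set
$$\mathcal D_N=\Big\{\rho\in H^1(I;\mathbb R):\ \int\rho=N,\ \min_{[0,1]}\rho>0\Big\},\qquad \mathcal X_0=\Big\{\sigma\in H^1(I;\mathbb R):\ \int\sigma=0\Big\}.$$
For $\rho\in\mathcal D_N$, the potential with ground-state density $\rho$ is $v(\rho;w)\in\mathcal V/\{1\}=\mathcal X_0^*$. The Levy–Lieb functional is
$$F(\rho)=F(\rho;w)=\min\{\langle\Phi,H_N(0,w)\Phi\rangle:\ \Phi\in\mathcal H_N^1,\ \rho_\Phi=\rho\}.$$
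We also write
$$T_W(\rho)=\int|(\sqrt\rho)'|^2,\qquad T_0(\rho)=T_W(\rho)+\frac{\pi^2}{3}\int\rho^3 .$$
The semiclassical norms are
$$\|\sigma\|_{1,N}^2=\|\sigma\|_{L^2}^2+N^{-2}\|\sigma'\|_{L^2}^2,\qquad \|v\|_{-1,N}=\sup_{\sigma\in\mathcal X_0\setminus\{0\}}\frac{\langle\sigma,v\rangle}{\|\sigma\|_{1,N}} .$$
They satisfy $\|\sigma\|_{1,N}\le\|\sigma\|_{H^1}$ and $\|v\|_{\mathcal V/\{1\}}\le\|v\|_{-1,N}$.

## 2. Main results

We call $w$ *regular* if it is symmetric and of class $C^2$ on the triangle $\{0\le x\le y\le1\}$. We then put $\|w\|_*=\max_{|\alpha|\le2}\sup|\partial^\alpha w|$, the supremum being taken on this triangle. A kink on the diagonal is allowed, so the Yukawa, soft-Coulomb and one-dimensional Coulomb interactions are regular. A contact interaction may be added freely, since it vanishes on spinless fermions.

The density enters our estimate through
$$\mathcal K(\rho)=N+\sup_{0\le\delta<1/2}\Big(\delta+\frac1N\Big)\int_\delta^{1-\delta}|(\sqrt\rho)'|^2\ \le\ \tfrac32\|\sqrt\rho\|_{H^1}^2 .$$

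**Theorem 2.1 (Sharp quantitative HK theorem).** *Let $N\in\mathbb N$ and $\beta\ge1$, and let $w$ be regular with $\|w\|_*\le\beta N$. If $\rho_0,\rho_1\in\mathcal D_N$ satisfy $N/\beta\le\rho_i\le\beta N$, then*
$$\|v(\rho_0;w)-v(\rho_1;w)\|_{-1,N}\le C_\beta\max_{i}\mathcal K(\rho_i)\,\|\rho_0-\rho_1\|_{1,N}.\tag{2.1}$$
*The constant $C_\beta$ depends only on $\beta$, and at most polynomially. In particular,*
$$\|v(\rho_0;w)-v(\rho_1;w)\|_{\mathcal V/\{1\}}\le \tfrac32C_\beta\max_i\|\sqrt{\rho_i}\|_{H^1}^2\,\|\rho_0-\rho_1\|_{H^1}.\tag{2.2}$$

Every regular $w$ and every pair of densities in $\mathcal D_N$ satisfy the hypotheses for some $\beta$. If $\beta$ and $\|\rho_i/N\|_{H^1}$ stay bounded, the constant is $O(N)$.

**Remark 2.2 (Boundary oscillations).** The weight in $\mathcal K$ accommodates Friedel oscillations. The free gas has density $\rho=N+\sum_{k=1}^{N-1}\cos(2\pi kx)$. For this density $\|\sqrt\rho\|_{H^1}^2$ is of order $N^2$, whereas $\mathcal K(\rho)=O(N)$.

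The next result needs no hypothesis beyond those of [CL25]. For $w\in\mathcal W$, let $c_N(w)\ge0$ be the least constant such that
$$|\langle\Phi,\hat w\Phi\rangle|\le\tfrac12\|\nabla\Phi\|^2+c_N(w)\|\Phi\|^2\qquad\text{for all }\Phi\in\mathcal H_N^1.$$

**Theorem 2.3 (Explicit constant for all interactions).** *Let $w\in\mathcal W$ and $\rho_0,\rho_1\in\mathcal D_N$. Put $a=\min_i\min\rho_i$ and $\bar T=3\max_iT_0(\rho_i)+4c_N(w)$. Then*
$$\|v(\rho_0;w)-v(\rho_1;w)\|_{\mathcal V/\{1\}}\le4\,(N/a)^4\,\bar T^3\,\|\rho_0-\rho_1\|_{H^1}.$$

**Remark 2.4 (Size of $c_N$).** For bounded $w$ we have $c_N(w)\le N^2\|w\|_\infty$. For $2<p<\infty$ and normalized $\Phi$, the Gagliardo–Nirenberg inequality in two variables gives
$$|\langle\Phi,\hat w\Phi\rangle|\le C_pN^2\|w\|_{\mathcal W_p}\big(1+\|\nabla\Phi\|^2/N\big)^{1/2+1/p}.$$
Hence $c_N(w)\le C_pN(1+N\|w\|_{\mathcal W_p})^{2p/(p-2)}$, and the constant in Theorem 2.3 is polynomially bounded in all the data.

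For the lower bounds, let $\operatorname{Lip}(\rho;w)$ be the norm of $D_\rho v(\rho;w):\mathcal X_0\to\mathcal V/\{1\}$, with the $H^1$ norm on $\mathcal X_0$. Any admissible constant in (1.1) is at least $\operatorname{Lip}(\rho;w)$. Consider the densities
$$\mathcal C_N=\{N(1+t\cos\pi x):|t|\le\tfrac12\}.$$
They satisfy $N/2\le\rho\le2N$ and $\|\sqrt\rho\|_{H^1}^2\le2N$.

**Theorem 2.5 (Optimality).** *There is an absolute constant $C$ such that the following holds.*

*(i) If $w$ is bounded and $N\ge C(1+\|w\|_\infty)$, then $\operatorname{Lip}(\rho;w)\ge N/2$ for some $\rho\in\mathcal C_N$.*

*(ii) For every $N$ there is $\rho\in\mathcal D_N$ with $N/C\le\rho\le CN$, $\|\sqrt\rho\|_{H^1}^2\le CN^3$ and $\operatorname{Lip}(\rho;0)\ge N^3/110$.*

*(iii) There is a translation-invariant $w\in\bigcap_{p>2}\mathcal W_p$ such that, for infinitely many $N$, some $\rho\in\mathcal C_N$ has $\operatorname{Lip}(\rho;w)\ge N^2/\log^3N$.*

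Parts (i) and (ii) show that (2.2) is attained, up to a constant, when $\|\sqrt\rho\|_{H^1}^2$ is of order $N$ and when it is of order $N^3$. Part (iii) shows that (2.2) is false on the whole of $\mathcal W$, even if the constant may depend on $w$.

### 2.1. Applications

After a change of scale, (2.1) gives the estimate (1.1) in a large box, with a constant independent of the volume.

**Corollary 2.6 (Volume-independent stability).** *Consider $N$ fermions on $J=(0,N)$. Let $w$ be regular on $J^2$ with $|\partial^\alpha w|\le\beta N^{-1-|\alpha|}$ for $|\alpha|\le2$. Suppose that $1/\beta\le\rho_i\le\beta$ and $\int_R^{N-R}|\rho_i'|^2\le\beta/(1+R)$ for $0\le R<N/2$. Then, with $C$ depending only on $\beta$,*
$$\|v(\rho_0;w)-v(\rho_1;w)\|_{H^{-1}(J)/\{1\}}\le C\|\rho_0-\rho_1\|_{H^1(J)}.$$

The proof also identifies the singular part of the potential. Choose the representative $v$ of $v(\rho;w)$ and define $u\in\mathcal V$ by
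$$\langle\rho,v\rangle=-T_W(\rho),\qquad \langle\sigma,v\rangle=-\int(\sqrt\rho)'\Big(\frac{\sigma}{\sqrt\rho}\Big)'-\langle\sigma,u\rangle\quad(\sigma\in H^1).\tag{2.3}$$
In the interior this means $v=(\sqrt\rho)''/\sqrt\rho-u$.

**Corollary 2.7 (Regular part of the potential).** *Let $\rho$ and $w$ be as in Theorem 2.1. Then $u\in H^1(I)$ and, with $C$ depending only on $\beta$,*
$$\|u\|_\infty\le CN^2,\qquad \Big(\delta+\frac1N\Big)\int_\delta^{1-\delta}|u'|^2\le CN^3\mathcal K(\rho)\quad(0\le\delta<\tfrac12).$$
*In particular, the Hartree–exchange–correlation potential $v(\rho;0)-v(\rho;w)$ is an $H^1$ function.*

### 2.2. Proof strategy

Since $F$ is convex and $DF=-v$, it suffices to bound the Hessian of $F$ from above. This can be done with trial states, and no spectral gap estimate is needed.

For Theorem 2.1 we transport the ground state to the perturbed density. The second variation of its energy contains one dangerous term, which involves the derivative of a local kinetic energy $\Omega$. We control it in three steps.

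1. Using the Pauli principle, we bound $u$ and $\Omega$ pointwise.
2. We write the Schrödinger equation as an ordinary differential equation in one particle coordinate, with bounded operator coefficients and a small error. This yields a Bernstein-type inequality, which bounds $\Omega''$ by $\Omega'$.
3. We use that the second variation is nonnegative for every deformation. A deformation built from $\Omega$ itself then gives the required bound on $\Omega'$.

For Theorem 2.3 we use multiplicative trial states, so the interaction is never differentiated.

### 2.3. Connection with previous results

The closest work is [CL25], whose qualitative results we use. More recently, Su and Liu [SL26] proved local two-sided Lipschitz estimates for non-interacting fermions on closed manifolds of any dimension, near a potential with a positive Fermi gap. They too invert the response operator by a Fredholm argument. We know of no earlier bound on the constant in (1.1) in terms of $\rho$, $w$ and $N$ alone.

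Several of our tools are classical.

- The conditional amplitude and formula (4.2) go back to Hunter [Hun75] and to Levy, Perdew and Sahni [LPS84].
- The second variation of a deformed ground state, and its positivity, underlie the quantum continuum mechanics of Gao, Tao, Vignale and Tokatly [GTVT10].
- Testing a stability inequality with a function of the solution is a standard device for stable solutions of elliptic equations.
- The multiplicative trial states are those of Feynman [Fey54].
- Theorem 2.5(ii) expresses the familiar incompressibility of band insulators. Part (iii) combines it with the Peierls instability [Pei55] and the usual mean-field linearization of a separable interaction.

## 3. Mathematical preliminaries

### 3.1. Reduction to the Hessian

We take the following facts from the literature.

**Proposition 3.1 (Known results).** *Let $w\in\mathcal W$ and $N\in\mathbb N$.*

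*(i) [Cor25a, Cor25b] For each $v\in\mathcal V$, the lowest eigenvalue $E$ of $H=H_N(v,w)$ is simple. The map from $v$ to the density $\rho$ of the real normalized ground state $\Psi$ is a bijection $\mathcal V/\{1\}\to\mathcal D_N$.*

*(ii) [CL25, Theorem 2.2, Corollary 2.7, Lemma 5.2] This bijection, its inverse and $F$ are real-analytic, and $DF(\rho)=-v(\rho;w)$. For $f\in H^1(I;\mathbb R)$ we have $\hat f\Psi\in\mathcal H_N^1$ and*
$$\langle D_v\rho(f),f\rangle=-2\langle\hat f\Psi,(H-E)_\perp^{-1}\hat f\Psi\rangle,$$
*where $(H-E)_\perp^{-1}$ is the inverse on $\{\Psi\}^\perp$, extended by zero.*

*(iii) [CL25, Lemma 4.4] For each $\sigma\in\mathcal X_0$ there is $f\in H^1(I;\mathbb R)$ with $\int\rho f=0$ and*
$$\sigma(x)=N\int_{I^{N-1}}(\hat f\,\Psi^2)(x,x_2,\dots,x_N)\,dx_2\cdots dx_N.$$

The variational principle gives $F(\tilde\rho)\ge F(\rho)-\langle\tilde\rho-\rho,v(\rho;w)\rangle$. Hence $D^2F$ is a nonnegative symmetric form, and
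$$\operatorname{Lip}(\rho;w)=\sup_{\sigma\in\mathcal X_0\setminus\{0\}}\frac{D^2F(\rho)[\sigma,\sigma]}{\|\sigma\|_{H^1}^2}.$$
Suppose that $D^2F[\sigma,\sigma]\le L\|\sigma\|^2$ on the segment $[\rho_0,\rho_1]$, for some norm on $\mathcal X_0$. Integration along the segment and the Cauchy–Schwarz inequality give
$$|\langle\sigma,v(\rho_0;w)-v(\rho_1;w)\rangle|\le L\|\sigma\|\,\|\rho_0-\rho_1\|.\tag{3.1}$$
The functionals $\mathcal K$ and $T_0$ are convex. Thus Theorems 2.1 and 2.3 reduce to Hessian bounds at a single density.

### 3.2. The conditional amplitude and trial states

Define $\xi(x)=\sqrt{N/\rho(x)}\,\Psi(x,\cdot)\in\mathcal H_{N-1}$, where $\mathcal H_0=\mathbb C$. We write $|\cdot|$ for the norm of $\mathcal H_{N-1}$. Then $|\xi|=1$, $\langle\xi,\xi'\rangle=0$, and
$$\|\nabla\Psi\|^2=T_W(\rho)+\int\rho|\xi'|^2.\tag{3.2}$$

Next we recall the construction of [MY58, Har81, Lie83]. The orbitals
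$$\sqrt{\rho/N}\,\exp\Big(\frac{2\pi ik}{N}\int_0^x\rho\Big),\qquad k=-\tfrac{n-1}2,-\tfrac{n-1}2+1,\dots,\tfrac{n-1}2,$$
are orthonormal. Their Slater determinant $\Phi_n$ satisfies
$$\rho_{\Phi_n}=\frac nN\rho,\qquad \|\nabla\Phi_n\|^2\le\frac nNT_W(\rho)+\frac{\pi^2}3\Big(\frac nN\Big)^3\int\rho^3.\tag{3.3}$$
Comparing the energies of $\Psi$ and $\Phi_N$ gives
$$\|\nabla\Psi\|^2\le3T_0(\rho)+4c_N(w).\tag{3.4}$$
Finally, testing the eigenvalue equation with $\hat f^2\Psi$ gives
$$\langle\hat f\Psi,(H-E)\hat f\Psi\rangle=\int\rho|f'|^2,\qquad f\in H^1(I;\mathbb R).\tag{3.5}$$

### 3.3. Microscopic units

We often pass to $J=(0,N)$, replacing $\rho,v,w$ by $N^{-1}\rho(\cdot/N)$, $N^{-2}v(\cdot/N)$ and $N^{-2}w(\cdot/N,\cdot/N)$. Energies are divided by $N^2$. Formulas (2.3), (3.2) and (3.3) keep their form, and a rescaled density variation has squared $H^1(J)$ norm $N^{-1}\|\sigma\|_{1,N}^2$.

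The hypotheses of Theorem 2.1 become
$$1/\beta\le\rho\le\beta,\qquad|\partial^\alpha w|\le\beta N^{-1-|\alpha|}\quad(|\alpha|\le2).\tag{3.6}$$
With $J_R=(R,N-R)$, the quantity $\mathcal K/N$ becomes
$$K=1+\sup_{0\le R<N/2}(1+R)\int_{J_R}|(\sqrt\rho)'|^2.$$
By (3.1), Theorem 2.1 and Corollary 2.6 follow from
$$D^2F(\rho)[\sigma,\sigma]\le C_\beta K\|\sigma\|_{H^1(J)}^2.\tag{3.7}$$

## 4. The sharp quantitative Hohenberg–Kohn theorem

We now prove (3.7) under the assumptions (3.6). In this section, $C$ and all $O(\cdot)$ constants are bounded by polynomials in $\beta$ with absolute coefficients. They never depend on $N$ or $K$.

Even reflection and mollification preserve the mass and the bounds on $\rho$. Both sides of (3.7) are continuous in $\rho\in H^1$. We may therefore assume that $\rho\in C^\infty(\bar J)$.

Fix $v$ and $u$ by (2.3). Let $E_n$ be the lowest eigenvalue of $H_n=H_n(v,w)$, with $H_0=0$. On $\mathcal H_n$, $n\le N$, let $U(x)=2\sum_jw(x,x_j)$. Then
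$$\|U(x)\|\le2\beta,\qquad\|U(x)-U(y)\|\le2\beta|x-y|/N.$$
On $\mathcal H_{N-1}$ we set $A(x)=H_{N-1}-E_N+U(x)$.

By permutation symmetry, the eigenvalue equation for $\Psi$ holds against every test function in $H^1(J^N)$. Take a real $\eta\in H^1(J;\mathcal H_{N-1})\cap L^2(J;\mathcal H^1_{N-1})$ and test with $\sqrt\rho\,\eta$. By (2.3),
$$\int\rho\big(\langle\eta',\xi'\rangle+\langle\eta,A\xi\rangle\big)=\big\langle\rho\langle\eta,\xi\rangle,u\big\rangle.\tag{4.1}$$
Choosing $\eta=f\xi$ with a scalar function $f$ shows that $u$ is the $L^1$ function
$$u=|\xi'|^2+\langle\xi,A\xi\rangle.\tag{4.2}$$

### 4.1. Pointwise bounds

The first lemma says that a bounded density rules out deep wells.

**Lemma 4.1 (Depth of the potential).** *We have $E_N-E_{N-1}\le C$ and $h:=-\partial^2+v\ge-C$.*

*Proof.* Let $\epsilon_1\le\epsilon_2\le\cdots$ be the eigenvalues of $h$, with orthonormal eigenfunctions $\varphi_i$. Put $S_n=\sum_{i\le n}\epsilon_i$ and $k=\lceil N/2\rceil$.

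*Step 1: one-body levels.* By (3.3) and (2.3), $S_n\le CN$ for $n\le3N$. Since $\|\hat w\|\le\beta N$ on $\mathcal H_N$, (3.2) gives
$$S_N\ge\|\nabla\Psi\|^2+\langle\rho,v\rangle-2\beta N\ge-2\beta N.$$
We also have
$$\epsilon_N\ge S_N/N,\qquad S_{3N}\ge S_N+N\epsilon_N+N\epsilon_{2N},\qquad S_N\le k\epsilon_k+(N-k)\epsilon_{2N}.$$
It follows that $\epsilon_{2N}\le C$ and $\epsilon_k\ge-C$.

*Step 2: adding a particle.* Let $a^*(g)$ and $a(g)$ be the creation and annihilation operators. Writing $U(x)=U(0)+\int_0^xU'(s)\,ds$, we obtain on $\mathcal H_n$, $n\le N$,
$$[\hat w,a^*(g)]=a^*(g)U(0)+\int_0^Na^*(g1_{(s,N)})U'(s)\,ds,\qquad\|[\hat w,a^*(g)]\|\le4\beta\|g\|.\tag{4.3}$$
Let $\Phi$ be a normalized ground state of $H_{N-1}$. Some orbital $\varphi_i$ with $i\le2N$ has occupation at most $1/2$, so $\|a^*(\varphi_i)\Phi\|^2\ge1/2$. Using $a^*(\varphi_i)\Phi$ as a trial state, we get
$$E_N\le E_{N-1}+\epsilon_{2N}+4\sqrt2\,\beta.$$
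This is the first assertion.

*Step 3: removing a particle.* Let $\Phi$ now be a normalized ground state of $H_{N+1}$. Let $P$ project the first variable onto the span of $\{\varphi_i\}_{i\ge k}$. By the Pauli principle, $\|P\Phi\|^2\ge1-(k-1)/(N+1)\ge1/2$. Testing the eigenvalue equation with $P\Phi$ gives
$$E_{N+1}\|P\Phi\|^2\ge(\epsilon_k+E_N)\|P\Phi\|^2-2\beta\|P\Phi\|.$$
Hence $E_{N+1}-E_N\ge-C_1$, with $0<C_1\le C$.

*Step 4: deep levels are occupied.* Put $\Lambda=-\epsilon_1$. We may assume that $\Lambda\ge2C_1+32\beta$. Let $Q=1(h\le-\Lambda/2)$, and define $Mg=a^*(g)\Psi$ for $g\in\operatorname{Ran}Q$. By (4.3), the operator $V=(H_{N+1}-E_N)M-Mh$ has norm at most $4\beta$. Integrating the derivative of $e^{-t(H_{N+1}-E_N)}Me^{th}$, we find
$$M=\int_0^\infty e^{-t(H_{N+1}-E_N)}Ve^{th}\,dt,\qquad\|M\|\le\frac{4\beta}{\Lambda/2-C_1}\le\frac14.$$

The IMS localization formula, applied to $\varphi_1$, gives a normalized $f$ with $\langle f,hf\rangle\le-\Lambda+\Lambda/32$ that is supported in an interval of length $C\Lambda^{-1/2}$. Then $\|(1-Q)f\|\le1/4$, and so $\|a^*(f)\Psi\|\le1/2$. Consequently
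$$\frac34\le\|a(f)\Psi\|^2\le\int_{\operatorname{supp}f}\rho\le C\Lambda^{-1/2}.$$
Thus $\Lambda\le C$. ∎

**Lemma 4.2 (Pointwise bounds).** *We have $A(x)\ge-C$ and $|u|+|\xi'|\le C$ almost everywhere.*

*Proof.* Lemma 4.1 and (4.2) give $A\ge-C$ and $u\ge-C$. Applying $h\ge-C$ to $\sqrt\rho f$ gives
$$\int\rho uf^2\le\int\rho\,(|f'|^2+Cf^2).$$
Taking for $f$ a cutoff function, we see that $\int|u|\le C$ on every unit interval in $J$.

Choose $0\le c\le C$ such that $B=H_{N-1}-E_N+c\ge1$. Then (4.1) is the weak Neumann problem
$$-(\rho\xi')'+\rho B\xi=q,\qquad q=\rho(u+c-U)\xi,\qquad|q|\le C(1+|u|).$$

For $s\ge1$, let $G_s(x,y)$ be the Neumann Green function of $-\partial\rho\partial+s\rho$. We claim that
$$\sqrt s\,|G_s(x,y)|+|\partial_xG_s(x,y)|\le Ce^{-\sqrt s|x-y|/2}.\tag{4.4}$$
To see this, put $Y=e^{\sqrt s|\cdot-y|/2}G_s(\cdot,y)$ and test the equation for $G_s$ with $e^{\sqrt s|\cdot-y|}G_s(\cdot,y)$. This gives
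$$\int\rho\big(|Y'|^2+\tfrac34sY^2\big)=Y(y).$$
Since $|J|\ge1$, the left side is at least $\sqrt s\,\|Y\|_\infty^2/C$. This proves the bound on $G_s$. The derivative bound follows by integrating $(\rho G_s')'=s\rho G_s$ from the endpoint on the same side of $y$ as $x$.

Now expand $\xi$ in an eigenbasis of $B$. By (4.4) and Minkowski's inequality,
$$|B^{1/2}\xi(x)|+|\xi'(x)|\le C\int e^{-|x-y|/2}|q(y)|\,dy\le C.$$
Formula (4.2) completes the proof. ∎

### 4.2. A Bernstein-type inequality

The operator $A(x)$ is unbounded, but $\xi(x)$ has very little weight at high energies. Fix a real $\phi\in C_c^\infty(\mathbb R)$ with $\phi(s)=s$ on $[-1,1]$, and set $\phi_L(s)=L\phi(s/L)$. By Lemma 4.2 we can choose $L_0\le C$ with $A\ge-L_0$ and $L_0\ge\|u\|_\infty+1$. Put $\tilde A(x)=\phi_{L_0}(A(x))$, so that $\|\tilde A\|\le C$.

Fourier inversion and the bound $\|e^{itA(x)}-e^{itA(y)}\|\le|t|\,\|U(x)-U(y)\|$ give
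$$\|\phi_L(A(x))-\phi_L(A(y))\|\le C|x-y|/N,\qquad\text{uniformly in }L.\tag{4.5}$$

**Lemma 4.3 (High energies).** *The vector $\xi(x)$ lies in the domain of $A(x)$, and $r=(A-\tilde A)\xi$ satisfies*
$$\int(|r|^2+|r'|^2)\le C/N.$$

*Proof.* For $L\ge L_0$, let $\Theta=\phi_L(A)-\phi_{L_0}(A)$. On the range of $\Theta$ we have $A-u\ge1$. Taking difference quotients and using (4.5) and $|\xi'|\le C$, we get
$$\langle(\Theta^2\xi)',\xi'\rangle\ge|\Theta\xi'|^2-\frac CN\big(|\Theta\xi'|+|\Theta\xi|\big).$$
Thus (4.1) with $\eta=\Theta^2\xi$ yields
$$\int\rho\big(|\Theta\xi'|^2+|\Theta\xi|^2\big)\le\frac CN\int\rho\big(|\Theta\xi'|+|\Theta\xi|\big).$$
Since $\int\rho=N$, the left side is at most $C/N$. By (4.5) again, $\|\Theta\xi\|_{H^1}^2\le C/N$ uniformly in $L$.

Let $L\to\infty$. Fatou's lemma for the spectral measure shows that $\xi(x)$ is in the domain of $A(x)$. Then $\Theta\xi\to r$ pointwise and weakly in $H^1$, and the bound passes to the limit. ∎

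Define
$$\zeta=\rho\xi',\qquad\Omega=|\zeta|^2,\qquad\omega=|\rho'|+|r|+|r'|+\frac1N.$$
Lemma 4.3 gives $|r|\le C$ and
$$\int_{J_R}\omega^2\le\frac{CK}{1+R}\qquad(0\le R<N/2).\tag{4.6}$$
Equation (4.1) gives the first-order system
$$\xi'=\zeta/\rho,\qquad\zeta'=\rho(\tilde A-u)\xi+\rho r.\tag{4.7}$$
Since $\langle\zeta,\xi\rangle=0$, we have $\Omega'=2\rho\langle\zeta,\tilde A\xi+r\rangle$. Also $u=\Omega/\rho^2+\langle\xi,\tilde A\xi+r\rangle$ by (4.2). Differentiating the last formula and using (4.5), we obtain
$$\Omega+|\Omega'|\le C,\qquad|u'|\le C(|\Omega'|+\omega).\tag{4.8}$$

In the rest of this section, $\|\cdot\|$ applied to a scalar function is the $L^2(J)$ norm.

**Lemma 4.4 (Bernstein-type inequality).** *We have $\Omega\in H^2(J)$. If $\chi$ is Lipschitz and vanishes at both endpoints of $J$, then*
$$\|\chi\Omega''\|\le C\big(\|\chi\Omega'\|+\|\chi\omega\|+\|\chi'\|\big).$$

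*Proof.* Put $\nu=|\Omega'|+\omega$ and $d=\|\chi\nu\|+\|\chi'\|$. For $Z=(\xi,\zeta)$, the system (4.7) reads
$$Z'=\mathcal GZ+(0,\rho r),\qquad\mathcal G=\begin{pmatrix}0&\rho^{-1}\\ \rho(\tilde A-u)&0\end{pmatrix}.$$
Here $|Z|\le C$, and $\|\mathcal G\|\le\Gamma$ for some $1\le\Gamma\le C$. By (4.5) and (4.8), $\|\mathcal G(x)-\mathcal G(y)\|\le C\int_x^y\nu$ for $x<y$.

Let $Q_0$ be the projection onto the second component, and set
$$Q_{k+1}=\frac{\mathcal G^*Q_k+Q_k\mathcal G}{4\Gamma},\qquad f_k=\langle Z,Q_kZ\rangle.$$
By induction, $\|Q_k\|\le2^{-k}$ and $\|Q_k(x)-Q_k(y)\|\le Ck2^{-k}\int_x^y\nu$. Hence $f_k$ is absolutely continuous, $|f_k|\le C2^{-k}$, and
$$f_k'=4\Gamma f_{k+1}+e_k,\qquad|e_k|\le C(k+1)2^{-k}\nu.\tag{4.9}$$
For $k=0$ we have $f_0=\Omega$ and $e_0=2\rho\langle\zeta,r\rangle$, so that $|e_0'|\le C\omega$. Therefore $\Omega\in H^2$ and
$$\Omega''=16\Gamma^2f_2+4\Gamma e_1+e_0'.$$

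Let $y_k=\|\chi f_k\|$. By (4.9) with $k=0$, $y_1\le Cd$. It remains to prove $y_2\le Cd$. For $k\ge2$, an integration by parts gives
$$4\Gamma y_k^2=\int\chi^2f_k(f_{k-1}'-e_{k-1})=-\int f_{k-1}\big(\chi^2(4\Gamma f_{k+1}+e_k)+2\chi\chi'f_k\big)-\int\chi^2f_ke_{k-1}.$$
With $\varepsilon_k=Ck2^{-k}d$, this implies $y_k^2\le y_{k-1}(y_{k+1}+\varepsilon_k)+\varepsilon_ky_k$. Thus
$$y_k\le\varepsilon_k+\sqrt{y_{k-1}(y_{k+1}+\varepsilon_k)}\le\tfrac12(y_{k-1}+y_{k+1})+\tfrac32\varepsilon_k.$$
Equivalently, $y_k-y_{k-1}\le y_{k+1}-y_k+3\varepsilon_k$. We iterate from $k=2$ and use $y_k\le C2^{-k}\|\chi\|\to0$. The result is $y_2-y_1\le3\sum_k\varepsilon_k\le Cd$. ∎

### 4.3. Transporting the ground state

**Lemma 4.5 (Second variation).** *For every real $m\in H^2(J)\cap H_0^1(J)$,*
$$0\le D^2F(\rho)[m',m']\le2\int\frac{\Omega'}{\rho^2}\Big(\frac{m^2}\rho\Big)'+C\mathcal R(m),\tag{4.10}$$
*where*
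$$\mathcal R(m)=\int\Big(|m''|^2+|m'|^2+\omega^2\big(m^2+|m'|^2\big)\Big).$$

*Proof.* By density we may take $m$ smooth. For small $t$, let $\rho_t=\rho+tm'$. Define an increasing diffeomorphism $X_t$ of $\bar J$ by $\int_0^{X_t(x)}\rho_t=\int_0^x\rho$. Its first two derivatives at $t=0$ are
$$\dot X=-\frac m\rho,\qquad\ddot X=\frac1\rho\Big(\frac{m^2}\rho\Big)'.$$
Both vanish at the endpoints.

The state defined by
$$\Psi_t(X_t(x_1),\dots,X_t(x_N))=\Psi(x_1,\dots,x_N)\prod_jX_t'(x_j)^{-1/2}$$
is antisymmetric and has density $\rho_t$. Its conditional amplitude at $X_t(x)$ is the image of $\xi(x)$ under a unitary that does not depend on $x$. Let $\rho^{(2)}$ be the pair density of $\Psi$. By (3.2),
$$F(\rho_t)\le T_W(\rho_t)+\int\frac{\Omega}{\rho\,(X_t')^2}+\iint w(X_t(x),X_t(y))\,\rho^{(2)}(x,y)\,dx\,dy,$$
with equality at $t=0$. So $D^2F[m',m']$ is at most the second derivative of the right side at $t=0$.

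The first term contributes $\frac12\int\rho|(m'/\rho)'|^2\le C\mathcal R(m)$. The second contributes
$$6\int\frac\Omega\rho|\dot X'|^2+2\int\Big(\frac\Omega\rho\Big)'\ddot X\le2\int\frac{\Omega'}{\rho}\ddot X+C\mathcal R(m).$$
The third term is twice differentiable because $X_t$ preserves the order of $x$ and $y$. By (3.6) and $\int\rho^{(2)}(x,y)\,dy\le\beta N$, it contributes at most
$$C\int\big(N^{-2}|\dot X|^2+N^{-1}|\ddot X|\big)\le C\mathcal R(m).\qquad∎$$

We first use the lower bound in (4.10), which controls $\Omega'$.

**Lemma 4.6 (Decay of $\Omega'$).** *For $0\le R<N/2$,*
$$\int_{J_R}|\Omega'|^2\le\frac{CK}{1+R}.$$

*Proof.* Since $|\Omega'|\le C$, we may assume $R\ge1$. Choose a smooth $0\le\chi\le1$ that equals $1$ on $J_R$, vanishes outside $J_{R/2}$, and satisfies $|\chi'|+|\chi''|\le C/R$. Put $Y=\|\chi\Omega'\|$ and $d^2=K/R$. By (4.6) and Lemma 4.4,
$$\|\chi'\|+\|\chi''\|+\|\omega\|_{L^2(J_{R/2})}\le Cd,\qquad\|\chi\Omega''\|\le C(Y+d).$$

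For a parameter $\lambda\ge1+2\|\Omega\|_\infty$, take
$$m=\chi g,\qquad g=\sqrt{\lambda-\Omega}.$$
The constants below do not depend on $\lambda$. By (4.8),
$$|g'|\le\lambda^{-1/2}|\Omega'|,\qquad|g''|\le C\lambda^{-1/2}(|\Omega'|+|\Omega''|),\qquad|m|+|m'|\le C\sqrt\lambda\,1_{J_{R/2}}.$$
Hence $\mathcal R(m)\le C\lambda d^2+CY^2/\lambda$. Moreover,
$$\Big(\frac{m^2}\rho\Big)'=-\frac{\chi^2\Omega'}\rho+O\big(\lambda\chi(|\chi'|+\chi\omega)\big).$$
Inserting these estimates in (4.10) gives
$$2\beta^{-3}Y^2\le C\lambda Yd+C\lambda d^2+CY^2/\lambda.$$
Choose $\lambda$, polynomially bounded in $\beta$, so that the last term is at most $\beta^{-3}Y^2$. It follows that $Y\le Cd$. ∎

*Proof of Theorem 2.1 and Corollary 2.6.* Let $\sigma\in H^1(J)$ have mean zero, and put $m(x)=\int_0^x\sigma$. By (4.10),
$$D^2F[\sigma,\sigma]\le C\|\sigma\|_{H^1}^2+C\int\omega^2\sigma^2+C\int\big(|\Omega'|^2+\omega^2\big)m^2.$$
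By (4.6) with $R=0$, the middle term is at most $CK\|\sigma\|_\infty^2\le CK\|\sigma\|_{H^1}^2$.

For the last term we use the weighted Hardy inequality [Muc72]: if $\mu\ge0$ and $m(0)=0$, then
$$\int_0^\ell\mu m^2\le4\sup_{0<R<\ell}\Big(R\int_R^\ell\mu\Big)\int_0^\ell|m'|^2.$$
Apply it on each half of $J$, with $\mu=|\Omega'|^2+\omega^2$. By (4.6) and Lemma 4.6, the last term is at most $CK\|\sigma\|^2$. This proves (3.7). ∎

*Proof of Corollary 2.7.* For smooth $\rho$, Lemma 4.2, (4.6), (4.8) and Lemma 4.6 give $|u|\le C$ and $\int_{J_R}|u'|^2\le CK/(1+R)$. The distribution $u$ depends continuously on $\rho\in H^1$. These bounds therefore extend to general $\rho$ by weak lower semicontinuity. Scaling back to $I$ gives the statement. ∎

## 5. An explicit constant for distributional interactions

We return to the unit interval and write $\|f\|_\rho^2=\int\rho f^2$ and $\operatorname{osc}f=\max f-\min f$.

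*Proof of Theorem 2.3.* Let $\rho\in[\rho_0,\rho_1]$. Then $\rho\ge a$, and $\|\nabla\Psi\|^2\le\bar T$ by (3.4). Fix $\sigma\in\mathcal X_0$ and put $s=\|\sigma'\|_{L^2}$, so that $\|\sigma\|_\infty\le\operatorname{osc}\sigma\le s$. Let $f$ be given by Proposition 3.1(iii).

The normalization $\Psi_t$ of $(1+t\hat f/2)\Psi$ has density $\tilde\rho_t=\rho+t\sigma+O(t^2)$ in $H^1$. By (3.5),
$$F(\tilde\rho_t)-F(\rho)+\langle\tilde\rho_t-\rho,v\rangle\le\langle\Psi_t,(H-E)\Psi_t\rangle=\frac{t^2}4\|f'\|_\rho^2+O(t^4).$$
Therefore
$$D^2F[\sigma,\sigma]\le\tfrac12\|f'\|_\rho^2.\tag{5.1}$$

Put $g=\sigma/\rho$. The equation for $f$ reads $g=f+\langle\xi,\hat f\xi\rangle$, where $\hat f$ now acts on $\mathcal H_{N-1}$. Since $\langle\xi',\xi\rangle=0$, for any scalar function $b$ we have
$$g'-f'=2\langle\xi',(\hat f+b(x))\xi\rangle.\tag{5.2}$$

First take $b=f$. We have
$$\int\rho\,|(\hat f+f(x))\xi|^2=N\|\hat f\Psi\|^2=N\int f\sigma\le\tfrac12Ns\operatorname{osc}f.$$
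Together with (3.2) and $\operatorname{osc}g\le s/a$, this gives
$$\operatorname{osc}f\le\frac sa+\frac1a\int\rho|f'-g'|\le\frac sa+\frac1a\sqrt{2N\bar Ts\operatorname{osc}f}.$$
Hence $\operatorname{osc}f\le2s/a+2N\bar Ts/a^2$.

Next take $b=-(N-1)(\max f+\min f)/2$ in (5.2). This gives $|f'-g'|\le N|\xi'|\operatorname{osc}f$. Moreover $\|g'\|_\rho\le s\,(a^{-1/2}+2\bar T^{1/2}/a)$. Since $a\le N$ and $\bar T\ge\pi^2$,
$$\|f'\|_\rho\le\|g'\|_\rho+N\bar T^{1/2}\operatorname{osc}f\le s\Big(\frac Na\Big)^2\big(1+4\bar T^{1/2}+2\bar T^{3/2}\big)\le\frac52\,s\Big(\frac Na\Big)^2\bar T^{3/2}.$$
The theorem follows from (5.1) and (3.1). ∎

## 6. Proof of optimality

In this section $C$ denotes absolute constants. We use twice that, for some $|t|\le1$,
$$F(\rho+\sigma)+F(\rho-\sigma)-2F(\rho)=D^2F(\rho+t\sigma)[\sigma,\sigma].\tag{6.1}$$

### 6.1. Slowly varying densities

*Proof of Theorem 2.5(i).* Take $\sigma=\frac N2\cos\pi x$, so that $\|\sigma\|_{H^1}^2\le2N^2$. By Neumann bracketing at $x=1/2$, the kinetic energy in the sector with $n$ particles in the left half is at least
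$$\frac{4\pi^2}3\big[(n-1)_+^3+(N-n-1)_+^3\big].$$
For a state with density $N\pm\sigma$, the mean of $n$ is $\frac N2(1\pm\frac1\pi)$. Jensen's inequality gives
$$F(N\pm\sigma)\ge\frac{\pi^2}3N^3+N^3-C(1+\|w\|_\infty)N^2.$$
By (3.3), $F(N)\le\frac{\pi^2}3N^3+\|w\|_\infty N^2$. So the left side of (6.1) at $\rho=N$ is at least $N^3$ once $N\ge C(1+\|w\|_\infty)$. ∎

### 6.2. An insulator

*Proof of Theorem 2.5(ii).* In microscopic units, let $h=-\partial^2-\sum_{j=1}^N\delta_{j-1/2}$, with eigenvalues $\epsilon_i$.

On functions vanishing at all $N$ points $j-\frac12$, the form of $h$ is at least $\pi^2\|f\|^2$. Thus $\epsilon_{N+1}\ge\pi^2$. The trial functions $\sqrt2\sin(\pi x)1_{(j-1,j)}$ give $\epsilon_N\le\pi^2-2$. The $N$-particle gap is therefore at least $2$.

The lowest eigenfunction is $\varphi=\cosh(\kappa\operatorname{dist}(x,\mathbb Z))$, where $2\kappa\tanh(\kappa/2)=1$. Hence $1\le\varphi\le C$ and $\epsilon_1=-\kappa^2$. The Sobolev inequality on each unit cell gives
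$$\|f\|_\infty^2+\|f'\|^2\le C\langle f,(h-\epsilon_1+1)f\rangle.\tag{6.2}$$
Let $P$ project onto the first $N$ eigenfunctions. The ground-state density is
$$\rho(x)=\sup\{|f(x)|^2:\ f=Pf,\ \|f\|=1\}.$$
By (6.2) and (3.2), $\rho\le C$ and $T_W(\rho)\le CN$.

For the lower bound on $\rho(x)$, take $f=\varphi\,(1-|\cdot-x|/\ell)_+$. Then $f(x)\ge1$, $\|f\|^2\le C\ell$ and $\langle f,(h-\epsilon_1)f\rangle\le C/\ell$. Since $h-\epsilon_1\ge2$ on the range of $1-P$, (6.2) gives $\|(1-P)f\|_\infty^2\le C/\ell$. For a large absolute $\ell$ we conclude that $\frac14\le|Pf(x)|^2\le C\ell\rho(x)$. After scaling, $\rho$ has the stated bounds.

On the unit interval the gap is at least $2N^2$. Let $f=\cos\pi x$ and $\sigma=D_v\rho(f)$. Then $D^2F[\sigma,\tau]=-\int f\tau$ for all $\tau\in\mathcal X_0$. By Proposition 3.1(ii) and (3.5),
$$D^2F[\sigma,\sigma]\le\frac{2}{(2N^2)^2}\int\rho|f'|^2\le\frac{\pi^2}{2N^3}.$$
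Since $D^2F[\sigma,f]=-\frac12$, the Cauchy–Schwarz inequality gives $D^2F[f,f]\ge N^3/(2\pi^2)$. Dividing by $\|f\|_{H^1}^2=(1+\pi^2)/2$ completes the proof. ∎

### 6.3. A crystal with constant density

Let $w_{g,N}(x,y)=-gN\cos(2\pi N(x-y))$. Let $s$ equal $1$ on the left half of the interval and $-1$ on the right half.

**Lemma 6.1 (Incompressibility).** *For each $0<g\le1$ there are $\varepsilon(g)>0$ and $N(g)$ such that*
$$F(N+\sigma;w_{g,N})\ge F(N;w_{g,N})+N^2\Big(\varepsilon(g)\Big|\int s\sigma\Big|-C\Big)$$
*whenever $N\ge N(g)$ is even and $N+\sigma\in\mathcal D_N$. The constant $C$ does not depend on $g$.*

*Proof.* We use microscopic units and write $w$ for the rescaled interaction. Put $z=N^{-1}\sum_je^{2\pi ix_j}$ and, for $\alpha\in\mathbb C$,
$$h_\alpha=-\partial^2-2g\operatorname{Re}(\bar\alpha e^{2\pi ix}).$$
Then
$$H_N(0,w)=\sum_j(h_\alpha)_j+gN|\alpha|^2-gN|z-\alpha|^2+g.\tag{6.3}$$
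Write $S_N(\cdot)$ for the sum of the lowest $N$ eigenvalues, and $h_\alpha^{\rm per}$ for the periodic realization of $h_\alpha$ on $J$. Set
$$\mathcal E=\min_{|\alpha|\le2}\big(gN|\alpha|^2+S_N(h^{\rm per}_\alpha)\big).$$

*Step 1: upper bound.* Take a Slater ground state of a minimizing $h_\alpha^{\rm per}$. By (6.3), its energy is at most $\mathcal E+1$. All its translates modulo $N$ have the same energy, and their densities average to $1$. Apply the variational principle for $H_N(v(1;w),w)$ to each translate and average. This gives $F(1)\le\mathcal E+1$.

*Step 2: the Peierls gain.* Let $t=g|\alpha|$. For $0<k<\pi$, restrict the Bloch operator to the span of $e^{ikx}$ and $e^{i(k-2\pi)x}$. With $D=2\pi(\pi-k)$, the lowest band function is at most
$$k^2+D-\sqrt{D^2+t^2}\le k^2-\frac{t^2}{2D+t}.$$
The quantity $S_N(h_\alpha^{\rm per})/N$ is a Riemann sum for the average of this band. Hence
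$$\limsup_{N\to\infty}\frac{\mathcal E}N\le\frac{\pi^2}3+\frac{t^2}g-\frac{t^2}{4\pi^2}\log\Big(1+\frac{4\pi^2}t\Big).$$
Choosing $t$ small, we find $0<\gamma=\gamma(g)\le1$ such that $\mathcal E\le N(\pi^2/3-\gamma)$ for $N\ge N(g)$.

The first gap of Mathieu's operator is open for $\alpha\ne0$ [RS78, Section XIII.16], and its endpoints are continuous in $\alpha$. So we can fix $0<\varepsilon\le\gamma/2$ such that this gap has length at least $2\varepsilon$ whenever $\gamma/4\le|\alpha|\le2$.

*Step 3: a one-body bound.* We claim that, with Neumann conditions,
$$gN|\alpha|^2+S_N(h_\alpha\pm\varepsilon s)\ge\mathcal E-C\qquad(|\alpha|\le2).\tag{6.4}$$
If $|\alpha|\le\gamma/4$, the potential is bounded by $\gamma$. The left side is then at least $N(\pi^2/3-\gamma)-C$, as required.

Otherwise, let $\mu\in[\pi^2-4,\pi^2+4]$ be the midpoint of the gap. Exactly $N$ eigenvalues of $h_\alpha^{\rm per}$ lie below $\mu$. Let $h_\alpha^\circ$ be the Neumann operator with an additional Neumann condition at $N/2$. Its form domain contains the periodic one with codimension two, so the two eigenvalue counting functions differ by at most two. In particular, $h_\alpha^\circ$ has at most two eigenvalues in $(\mu-\varepsilon,\mu+\varepsilon)$.

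Since $N$ is even, the two halves have the same eigenvalues $\lambda_j$. Adding $\pm\varepsilon s$ splits each pair into $\lambda_j+\varepsilon$ and $\lambda_j-\varepsilon$. This changes the contribution of the pair to $\operatorname{Tr}(\mu-\cdot)_+$ only if $|\lambda_j-\mu|<\varepsilon$. As $h_\alpha^\circ\ge-4$, we obtain
$$S_N(h_\alpha\pm\varepsilon s)\ge\mu N-\operatorname{Tr}(\mu-h_\alpha^\circ\mp\varepsilon s)_+\ge\mu N-\operatorname{Tr}(\mu-h_\alpha^{\rm per})_+-C=S_N(h_\alpha^{\rm per})-C.$$
This proves (6.4).

*Step 4: localization in $z$.* Take a smooth partition $\sum_k\chi_k^2=1$ of $\mathbb C$, subordinate to discs of radius $N^{-1/2}$ with centers $\alpha_k$, such that $\sum_k|\nabla\chi_k|^2\le CN$. Since $|z|\le1$, only centers with $|\alpha_k|\le2$ matter. Since $\sum_j|\partial_jz|^2=4\pi^2/N$, the IMS error of the partition $\chi_k(z)$ is at most $C$.

On the support of $\chi_k(z)$ we have $gN|z-\alpha_k|^2\le1$. Thus (6.3), (6.4) and Step 1 give
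$$H_N(0,w)\pm\varepsilon\hat s\ge\mathcal E-C\ge F(1)-C.$$
Take the expectation in a state with the perturbed density, and scale back. ∎

*Proof of Theorem 2.5(iii).* Set $g_1=1$. Given $g_k$, choose an even $N_k\ge N(g_k)$ so large that
$$N_k\ge2N_{k-1},\qquad\log N_k\ge\sum_{j<k}N_j,\qquad\varepsilon(g_k)\log N_k\ge k,$$
where $N_0=0$. Put $g_{k+1}=1/N_k$ and $w_k=w_{g_k,N_k}$.

An integration by parts and the trace inequality give $|\langle\phi,w_k\rangle|\le Cg_k\|\phi\|_{W^{1,1}(I^2)}$. Hence $w=\sum_kw_k$ belongs to every $\mathcal W_p$.

Let $N=N_k$, and let $\Phi\in\mathcal H_N^1$ be normalized. Its pair density has $W^{1,1}$ norm at most $N^2+4N^{3/2}\|\nabla\Phi\|$. We bound the terms $j<k$ in the supremum norm and use $\sum_{j>k}g_j\le2/N$ for the others. This gives
$$|\langle\Phi,(\hat w-\hat w_k)\Phi\rangle|\le N^2\log N+CN+CN^{1/2}\|\nabla\Phi\|.\tag{6.5}$$
In particular, $c_N(w)+c_N(w_k)\le CN^3$. By (3.4), for $\rho\in\mathcal C_N$ the minimizers for both interactions have kinetic energy at most $CN^3$. Therefore (6.5) yields
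$$|F(\rho;w)-F(\rho;w_k)|\le CN^2\log N\qquad(\rho\in\mathcal C_N).$$

Take $\sigma=\log^2N\,\cos\pi x$. For large $k$ we have $N\pm\sigma\in\mathcal C_N$, and $\int s\sigma=\frac2\pi\log^2N$. Lemma 6.1 gives
$$F(N+\sigma;w)+F(N-\sigma;w)-2F(N;w)\ge(k-C)N^2\log N.$$
Since $\|\sigma\|_{H^1}^2\le6\log^4N$, the claim follows from (6.1) for all large $k$. ∎

## 7. Conclusion

For regular interactions, the Lipschitz constant of the density-to-potential map is controlled by $\|\sqrt\rho\|_{H^1}^2$. This bound is attained both by slowly varying and by insulating densities. For distributional interactions the constant has an explicit polynomial bound, but linear growth in $N$ can fail. The following questions are not settled here.

1. What is the optimal power of $N$ on $\mathcal W_p$? Theorems 2.3 and 2.5(iii) leave a gap.
2. What is the optimal dependence on $\beta$ in Theorem 2.1? We have only shown that it is polynomial.
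3. Does Corollary 2.6 hold for interactions whose strength and range are of order one in microscopic units? Lemma 4.3 uses the slow variation of $w$.

Dirichlet boundary conditions and higher dimensions are also outside the scope of our proofs.
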